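\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\Ext}{\operatorname{\mathsf{Ext}}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\md}{\operatorname{\mathsf{mod}}}
\newcommand{\up}{\operatorname{\mathsf{up}}}
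\newcommand{\ini}{\operatorname{\mathsf{in}}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\confer}{{\em cf.}\ }

\begin{document}

\title[Theta bases and 2-Calabi-Yau categories]{Theta bases for cluster algebras with coefficients and 2-Calabi-Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Keller showed that, in a cluster algebra of maximal rank with a
$2$-Calabi-Yau realization, the cluster monomials are linearly independent and
have distinct $\mathbf{g}$-vectors. Under the same hypotheses, over the complex
numbers, we show that they belong to a positive basis of the upper cluster
algebra in which every $\mathbf{g}$-vector occurs: the full Fock-Goncharov
conjecture holds. No reddening sequence is assumed. On the way, we prove that
for any antisymmetric exchange matrix with principal coefficients, this
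conjecture holds if and only if one particular theta function is a Laurent
polynomial.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the cluster algebras with coefficients which are
realized by $\Hom$-finite $2$-Calabi-Yau categories. Fu and Keller \cite{FK}
considered Frobenius and triangulated realizations of an extended exchange matrix
$\tilde{B}$ of maximal rank. In Theorems~5.5 and~6.3 of [loc.~cit.], they deduced
several conjectures of Fomin-Zelevinsky \cite{FZ} from the existence of such a
realization, in particular the following:
\begin{itemize}
\item[1)] there is no linear relation between the cluster monomials;
\item[2)] a cluster monomial is determined by its $\mathbf{g}$-vector.
\end{itemize}
Both are now known in general, \confer \cite{DWZ} \cite{CKLP} \cite{GHKK}. They
are the first consequences of a stronger expectation, the {\em full
Fock-Goncharov conjecture} \cite[Definition~0.6]{GHKK}. It predicts that the
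theta functions of Gross-Hacking-Keel-Kontsevich, which include the cluster
monomials and are indexed by {\em all} $\mathbf{g}$-vectors, are Laurent
polynomials and form a basis of the upper cluster algebra $\up(\tilde{B})$.

In contrast to 1) and 2), this fails for many matrices. It was proved in
\cite[Propositions~0.7 and~0.14]{GHKK} under hypotheses which ensure a large
supply of cluster monomials, for example the existence of a reddening sequence.
Such a sequence is also assumed in the basis theorems of Qin \cite{Qin} and Fei
\cite{Fei}. Further cases have been obtained for mutation-finite matrices,
\confer \cite{Zhou} \cite{MQ} \cite{Dense}. A $2$-Calabi-Yau realization implies
none of these hypotheses (Example~\ref{ex}).

We show that nevertheless {\em the hypotheses of Fu and Keller imply the full
Fock-Goncharov conjecture}, and that $\up(\tilde{B})$ is finitely generated
(Theorem~\ref{main}). In fact, only the principal part of $\tilde{B}$ needs to be
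realized, and the category is not required to have a cluster structure or to be
algebraic. The proof has two parts.

The first part does not involve categories. For an arbitrary antisymmetric matrix
with principal coefficients, we show that {\em the full Fock-Goncharov conjecture
holds if and only if the theta function with $\mathbf{g}$-vector $(-1,\ldots,-1)$
is a Laurent polynomial} (Theorem~\ref{criterion}). In this case, the theta
functions span a normal noetherian Poisson algebra, and the Poisson bracket
forces each of its divisors to meet the initial cluster torus or an adjacent one.

In the second part, we verify this criterion using the cluster character of the
suspended cluster-tilting object. This character comes from Bridgeland's
stability scattering diagram \cite{Bridgeland}. In the presence of a reddening
sequence and a non degenerate potential, that diagram equals the cluster
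scattering diagram \cite{Qin} \cite{Mou}, but in general they differ \cite{CMQ}.
We compare them only along the edges of the Newton polytope of the character, by
an induction which reduces to rank two (Proposition~\ref{catconvex}).

Let us indicate what we borrow. Positivity of scattering diagrams and the idea of
convexity along broken lines are taken from \cite{GHKK}, \confer in particular
section~8 of [loc.~cit.] and, for smooth affine varieties, \cite{KeelYu}. We use
the valuative independence theorem of Cheung-Magee-Mandel-Muller \cite{CMMM}, and
formula (\ref{degree}) is a case of their theta reciprocity. The Hall algebra
techniques are those of Joyce \cite{Joyce}, Nagao \cite{Nagao} and Bridgeland
\cite{Bridgeland}. The elements $Z_g$ of section~\ref{s:two} are modelled on the
standard monomials of \cite{BFZ}.

Our categories are linear over $\C$, whereas \cite{FK} allows any algebraically
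closed field. The rank hypothesis cannot be omitted, as the Markov quiver without
coefficients shows, \confer \cite{Zhou}. When some theta functions are infinite
series, we do not decide whether the finite ones span the upper cluster algebra.

\section{Recollections}

\subsection{Principal coefficients}
Let $B$ be an antisymmetric integer $r\times r$-matrix. We write $e_1,\ldots,e_r$
for the standard basis of $\Z^r$ and put $\one=(1,\ldots,1)$, $|e|=\one\cdot e$
and $[a]_+=\max(a,0)$. Let $\cl$ be the algebra of complex Laurent polynomials in
the initial cluster variables $x_1,\ldots,x_r$ and the principal coefficients
$t_1,\ldots,t_r$. Put $y^e=t^ex^{Be}$. The monomials $x^gy^e$, where
$g,e\in\Z^r$, form a basis of $\cl$. We call $e$ the {\em exponent} and $|e|$ the
{\em order} of $x^gy^e$. An element $x^gF(y)$ of $\cl$ is {\em homogeneous} of
degree $g$.

The {\em upper cluster algebra} of an extended exchange matrix is the
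intersection of the rings of integral Laurent polynomials in its extended
clusters. Thus, the coefficients are inverted. For principal coefficients, we
denote it by $\up_\bullet(B)$.

We endow $\cl$ with the Poisson bracket
\[
\{x^g,x^{g'}\}=0,\qquad \{y^e,x^g\}=(e\cdot g)\,x^gy^e,\qquad
\{y^e,y^{e'}\}=(e\cdot Be')\,y^{e+e'}.
\]
It comes from a non degenerate antisymmetric form on the lattice of monomials. A
{\em direction} is a primitive vector $d\in\N^r$. The {\em $d$-level} of a
monomial $\mu=x^gy^e$ is the integer $l=d\cdot(g+Be)$. We have
$\{y^d,\mu\}=l\,y^d\mu$.

For $\xi\in\R^r$ and a homogeneous $f\neq0$, let $\ini_\xi f$ be the sum of the
terms of $f$ whose exponent $e$ maximizes $\xi\cdot e$. We call $\xi$ {\em
generic} if $\xi^\perp\cap\Z^r=0$ and {\em $d$-generic} if
$\xi^\perp\cap\Z^r=\Z d$. In the second case, $\ini_\xi f$ is a monomial times a
polynomial in $y^d$. All its terms then have the same $d$-level.

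\subsection{Scattering diagrams}\label{ss:scat}
We use the description of Kontsevich-Soibelman \cite{KS}, \confer
\cite[section~1]{GHKK}. Let $G$ be the pro-unipotent group formed by the
$\exp\{h,?\}$, where $h\in\C[[y]]$ has no constant term. We say that this element
is {\em supported} on the set of exponents of $h$. The group $G$ acts on each
space $x^gy^e\C[[y]]$, respects products and brackets, and fixes the $t_i$. For
$\sigma\in G$ and $\xi\in\R^r$, there is a unique factorization
\[
\sigma=\sigma^-_\xi\,\sigma^0_\xi\,\sigma^+_\xi
\]
whose factors are supported on $\xi\cdot e<0$, $\xi\cdot e=0$ and $\xi\cdot e>0$,
respectively. Up to order $N$, it only depends on the signs of the $\xi\cdot e$
for $e\in\N^r$ with $|e|\leq N$. If $\xi$ is $d$-generic, there is a series
$w_\xi\in1+z\C[[z]]$, the {\em wall function}, such that $\sigma^0_\xi$
multiplies each monomial of $d$-level $l$ by $w_\xi(y^d)^{-l}$.

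Up to any given order, $w_\xi$ is the same for all $d$-generic $\xi$ close to
$Bd$. The resulting series is the {\em incoming function} of $\sigma$ at $d$. An
element of $G$ is determined by its incoming functions, which may be prescribed
arbitrarily, and the same holds up to any given order. The {\em cluster element}
has the incoming function $1+z$ at each $e_i$ and $1$ at all other directions.
More generally, we call $\sigma$ {\em binomial} if its incoming functions are
finite products of factors $1+z^k$ and almost all of them equal $1$.

\subsection{Theta functions}\label{ss:theta}
Let $\sigma$ be binomial, $g\in\Z^r$ and $\xi$ generic. A {\em broken line} for
$g$ is a piecewise linear path $(-\infty,0]\to\R^r$ with finitely many segments.
Each segment carries a term $cx^gy^e$ and has velocity $-(g+Be)$, and the first
one carries $x^g$. A bend takes place at a point $\eta$ which is $d$-generic for
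some $d$, and replaces $cx^gy^e$ by a term of
\[
cx^gy^e\,w_\eta(y^d)^{l},\quad\mbox{where $l$ is the absolute value of }d\cdot(g+Be).
\]
Let $\vartheta_{g,\xi}\in x^g\C[[y]]$ be the sum of the last terms of the broken
lines for $g$ which end at $\xi$. We write $\vartheta_g=x^gF_g(y)$ for this series
if all coordinates of $\xi$ are positive, and $x^gF^-_g(y)$ if they are negative.
We have $F_g(0)=1$. The {\em expansion at $\xi$} of a series $f$ is
$(\sigma^-_\xi)^{-1}f$. We will use the following facts.
\begin{itemize}
\item[T1)] Each wall function is a product $\prod_{k\geq1}(1+z^k)^{c_k}$ with
$c_k\in\N$. The expansion of $\vartheta_g$ at a generic $\xi$ is
$\vartheta_{g,\xi}$ and has coefficients in $\N$. For $g\in\N^r$, we have
$\vartheta_g=x^g$.
\item[T2)] Each $f\in x^g\C[[y]]$ is uniquely a formal sum
$\sum_{e\in\N^r}c_et^e\vartheta_{g+Be}$. Here $c_e$ is the coefficient of $x^gy^e$
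in the expansion of $f$ at any generic point close enough to $g+Be$.
\item[T3)] Consider a finite linear combination, with non zero coefficients, of
distinct $t^e\vartheta_g$ which are Laurent polynomials. Its Newton polytope is
the convex hull of their Newton polytopes.
\end{itemize}
For T1) and T2), we refer to Theorems~1.13 and~3.5, Proposition~3.8 and the proof
of Proposition~6.4 in \cite{GHKK}. Statement T3) is valuative independence
\cite[Theorems~1.1 and~1.3]{CMMM}. A binomial element comes from a seed datum in
the sense of \cite{CMMM}, with one index for each factor $1+z^k$, so that these
results apply to it. From T1) and T2) we obtain:
\begin{itemize}
\item[T4)] If all expansions of $f\in x^g\C[y]$ at generic points have non
negative coefficients, then the sum in T2) is finite, has non negative
coefficients and only involves Laurent polynomials.
\end{itemize}

For the cluster element, the cluster monomials are theta functions, and each
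theta function which is a Laurent polynomial lies in $\up_\bullet(B)$
\cite[Theorem~0.3]{GHKK}. Moreover, the map $\xi\mapsto-\xi$ identifies the wall
functions and the broken lines for $B$ with those for $-B$. Hence
\begin{equation}\label{dual}
\mbox{the series $F^-_g$ for $B$ equals the series $F_{-g}$ for $-B$.}
\end{equation}

\section{Convex elements}\label{s:convex}

Let $\sigma$ be a binomial element of $G$.

\begin{definition}
A homogeneous element $f\neq0$ of $\cl$ is {\em convex} for $\sigma$ if the
following holds for each direction $d$ and each $d$-generic $\xi$: if
$\ini_\xi f$ has $d$-level $-k<0$, then $w_\xi$ is a polynomial and
$w_\xi(y^d)^k$ divides $\ini_\xi f$ in $\cl$.
\end{definition}

\begin{lemma}\label{thetaconvex}
Let $f\neq0$ be homogeneous and a finite linear combination of Laurent
polynomials of the form $t^e\vartheta_g$. Then $f$ is convex.
\end{lemma}

\begin{proof}
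Let $\xi$ be $d$-generic and suppose that $\ini_\xi f$ has $d$-level $-k<0$. First
assume that $f=\vartheta_g$. Up to any given order,
$(\sigma^-_\xi\sigma^0_\xi)^{-1}f$ is the expansion of $f$ at a generic point
$\xi'$ close to $\xi$ with $\xi'\cdot d<0$. So it has non negative coefficients.
Since $(\sigma_\xi^-)^{-1}$ only adds terms of smaller $\xi$-weight, its part of
maximal $\xi$-weight is
\begin{equation}\label{leading}
w_\xi(y^d)^{-k}\,\ini_\xi f .
\end{equation}
Thus $\ini_\xi f$ is the product of (\ref{leading}) and $k$ copies of
$w_\xi(y^d)$. All these factors have non negative coefficients, so they are all
finite.

In general, T3) shows that $\ini_\xi f$ is a linear combination of some
$\ini_\xi(t^e\vartheta_g)$ of the same degree and the same $\xi$-weight. These
have $d$-level $-k$, and the first case applies to them.
\end{proof}

\begin{lemma}\label{inequality}
Let $f=x^{g'}F(y)$ be convex and let $E$ be its set of exponents. Let $\xi$ be
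generic and let $u\in E$ maximize $\xi\cdot u$. Then for each $g\in\Z^r$ and each
exponent $e$ of $\vartheta_{g,\xi}$, we have
\[
g\cdot u-e\cdot(g'+Bu)\leq\max_{v\in E}\,g\cdot v.
\]
\end{lemma}

\begin{proof}
Choose a broken line which contributes the exponent $e$. Since $\xi$ is generic,
none of its segments lies in a rational hyperplane. We let $e$ and $u$ vary along
the line: $e$ is the exponent of the current segment and $u$ is the element of
$E$ whose scalar product with the current point is maximal. Put $m=g+Be$ and
\[
\psi=g\cdot u-e\cdot(g'+Bu)=m\cdot u-g'\cdot e.
\]
At the beginning, $\psi$ equals $\max_{v\in E}g\cdot v$. So it suffices to show
that $\psi$ never increases. Along a segment, $-m\cdot u$ is the derivative of the
convex function $\eta\mapsto\max_{v\in E}\eta\cdot v$, which proves the claim
there.

Consider a bend at a $d$-generic point $\eta$, and let $l$ be the absolute value of
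$d\cdot m$. The exponents of $\ini_\eta f$ span a segment $[v,v+pd]$ with
$p\geq0$. Let $-k$ be their $d$-level. At the bend, $e$ increases by $jd$, where
$0\leq j\leq l\deg w_\eta$, and $u$ changes by $\pm pd$, the sign being that of
$-d\cdot m$. Hence $\psi$ changes by $jk-pl$. This is at most $0$ if $k\leq0$. If
$k>0$, convexity gives $p\geq k\deg w_\eta$, and it is again at most $0$.
\end{proof}

In the rest of this section, $\sigma$ is the cluster element.

\begin{proposition}\label{polynomial}
Suppose that there is a convex element $x^{-\one}F(y)$, where $F$ is a polynomial
with $F(0)\neq0$. Then all $F_g$ and $F^-_g$ are polynomials. The total degree of
$F_g$ equals
\begin{equation}\label{degree}
\varphi(g)=\max\{-g\cdot e\mid e\mbox{ is an exponent of }F^-_{\one}\}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that, in Lemma~\ref{inequality}, the coordinates of $\xi$ are negative and
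$F$ is a polynomial with $F(0)\neq0$. Then $u=0$ and we get
\begin{equation}\label{special}
-g'\cdot e\leq\max_{v\in E}\,g\cdot v\quad\mbox{for each exponent $e$ of $F^-_g$.}
\end{equation}
For the given element, we have $g'=-\one$. So each $F^-_g$ is a polynomial. By
(\ref{dual}) and Lemma~\ref{thetaconvex}, the element $x^{-\one}F^-_\one(y)$ is
then convex for the cluster element of $-B$. We apply (\ref{special}) to it, with
$-B$ and $-g$ in place of $B$ and $g$. This shows that $F_g$ is a polynomial of
degree at most $\varphi(g)$. Now $\vartheta_g$ is convex. Applying (\ref{special})
to it and to the exponents of $F^-_\one$, we get $\varphi(g)\leq\deg F_g$.
\end{proof}

\begin{lemma}\label{edges}
Suppose that $f=\vartheta_{-\one}$ is a Laurent polynomial. If $\xi$ is
$d$-generic and $\ini_\xi f$ has $d$-level $-k<0$, then $\ini_\xi f$ is the product
of a single term and $w_\xi(y^d)^k$.
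\end{lemma}

\begin{proof}
Let $u$ be the exponent of smallest order in $\ini_\xi f$. Let $u+jd$, $j\geq0$, be
an exponent of (\ref{leading}). It is an exponent of $\vartheta_{-\one,\xi'}$ for a
generic $\xi'$ close to $\xi$ with $\xi'\cdot d<0$, and $u$ maximizes $\xi'$ on the
exponents of $f$. Lemma~\ref{inequality}, with $g=g'=-\one$, reads $jk\leq0$. Thus
$j=0$.
\end{proof}

\section{Upper cluster algebras with principal coefficients}

\begin{theorem}\label{criterion}
For an antisymmetric integer matrix $B$, the following are equivalent.
\begin{itemize}
\item[a)] The series $\vartheta_{-\one}$ is a Laurent polynomial.
\item[b)] There is a polynomial $F$ with $F(0)\neq0$ such that $x^{-\one}F(y)$ is
convex for the cluster element.
\item[c)] The $t^e\vartheta_g$, where $e,g\in\Z^r$, are Laurent polynomials and
form a $\Z$-basis of $\up_\bullet(B)$.
\end{itemize}
If they hold, the ring $\up_\bullet(B)$ is finitely generated.
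\end{theorem}

\begin{proof}
Clearly c) implies a), and a) implies b) by Lemma~\ref{thetaconvex}. Assume b). By
Proposition~\ref{polynomial}, the $t^e\vartheta_g$ are Laurent polynomials. So they
lie in $\up_\bullet(B)$. Let $R\subset\cl$ be their span over $\C$. Each
$t^e\vartheta_g$ is the sum of $t^ex^g$ and of integral terms of higher order. Hence
they are linearly independent, and an element of $R$ with integer coefficients is
an integral combination of them. Thus, for c), it suffices to show that $R$
contains $\up_\bullet(B)$.

\smallskip
{\em Step 1: $R$ is a graded Poisson subalgebra of $\cl$.} By T4), each product
$\vartheta_a\vartheta_b$ lies in $R$. By positivity, a monomial which occurs in
$\{\vartheta_{a,\xi},\vartheta_{b,\xi}\}$ also occurs in
$\vartheta_{a,\xi}\vartheta_{b,\xi}$. So by T2), each theta function which occurs in
$\{\vartheta_a,\vartheta_b\}$ occurs in $\vartheta_a\vartheta_b$, and there are only
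finitely many of these. Notice that inverting the $x_i$ in $R$ yields $\cl$.

\smallskip
{\em Step 2: $R$ is finitely generated.} The function $\varphi$ of (\ref{degree})
takes values in $\N$ on $\Z^r$. Cover $\R^r$ by finitely many rational polyhedral
cones on which it is linear, and choose finitely many generators for the monoid of
lattice points of each cone. Let $g=a_1+\cdots+a_s$ be a sum of generators of one
cone. By T4), we have
\[
\vartheta_{a_1}\cdots\vartheta_{a_s}=\vartheta_g+\sum_{e\neq0}c_et^e\vartheta_{g+Be},
\qquad c_e\in\N.
\]
The terms on the left have order at most $\varphi(g)$. So $c_e\neq0$ implies
$\varphi(g+Be)\leq\varphi(g)-|e|$. By induction on $\varphi(g)$, the chosen
$\vartheta_a$ and the $t_i^{\pm1}$ generate $R$. The argument is valid over $\Z$, so
that the last assertion will follow from c).

\smallskip
{\em Step 3: $R$ is normal.} Its integral closure is a graded subalgebra of $\cl$.
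Let $f\neq0$ be a homogeneous element of this closure. Among its terms of minimal
order, choose one which gives a vertex of the Newton polytope. After multiplying
by a monomial in the $t_i$, we may assume that this term is $cx^g$. Let $D$ be the
maximal order of a term of $f$.

Since $R[f]$ is a finite $R$-module, there is $a\in\N^r$ such that $x^af^k\in R$ for
all $k\geq0$. The monomial $x^{a+kg}$ occurs in $x^af^k$ and has minimal order
there. Hence $\vartheta_{a+kg}$ occurs in the decomposition of $x^af^k$, and T3)
gives $\varphi(a+kg)\leq kD$. Letting $k$ tend to infinity, we get
$\varphi(g)\leq D$. So passing from $f$ to $f-c\vartheta_g$ removes one term of
minimal order and only adds terms of higher order, none of which exceeds $D$.
After finitely many such steps, we reach $0$. Thus $f\in R$.

\smallskip
{\em Step 4: The localization $\co$ of $R$ at any prime of height one contains
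$\up_\bullet(B)$.} This will finish the proof, because $R$ is the intersection of
these localizations by Steps~2 and~3.

The ring $\co$ is a discrete valuation ring, and it is closed under the bracket by
Step~1. Let $\nu$ be its valuation and $\mathfrak{m}$ its maximal ideal. We have
$\nu(t_i)=0$ and $\nu(x_i)\geq0$. If all $\nu(x_i)$ vanish, then $\co$ contains
$\cl$. Otherwise, $(\nu(x_i))_i$ is a positive multiple of a direction $d$. On
monomials, $\nu$ is then a positive multiple of the $d$-level.

We claim that $d$ is one of the $e_i$. Each monomial $\mu$ of $d$-level $0$ is a
unit of $\co$, so that the derivation $\mu^{-1}\{\mu,?\}$ preserves $\co\cap\cl$.
These derivations are diagonal in the basis of monomials. Since the bracket is non
degenerate, two monomials have the same eigenvalues for all of them exactly when
their quotient is a power of $y^d$. Hence, for each $d$-generic $\xi$, the element
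$\ini_\xi\vartheta_{-\one}$ is a component of $\vartheta_{-\one}$ in a common
eigenspace, and so it lies in $\co$.

Choose $\xi$ close to $Bd$. Since $Bd\cdot e=-d\cdot Be$, the $d$-level of
$\ini_\xi\vartheta_{-\one}$ is the smallest one in $\vartheta_{-\one}$. It is thus at
most $-|d|<0$. As this element lies in $\co$, it has more than one term. By
Lemma~\ref{edges}, $w_\xi(y^d)$ is a non constant polynomial, of degree at most
$\deg F_{-\one}$. This bound does not depend on $\xi$. So the incoming function at
$d$ is non trivial, which proves the claim.

Thus we have $x_i\in\mathfrak{m}$ for one $i$, and the other $x_j$ are units. The
cluster variable obtained by mutation at $i$ is $x_i'=\mu(1+y_i)/x_i$, where $\mu$
is a monomial in the $x_j$, $j\neq i$. It lies in $R$, and
\[
\{x_i,x_i'\}=-\mu y_i
\]
is a unit of $\co$. Since $\mathfrak{m}$ is principal, we have
$\{\mathfrak{m},\mathfrak{m}\}\subset\mathfrak{m}$. Therefore $x_i'$ is a unit. So
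$\co$ contains the Laurent polynomials in the mutated extended cluster, and in
particular $\up_\bullet(B)$.
\end{proof}

\section{Rank two}\label{s:two}

Let $\Lambda\subset\Z^r$ be a saturated sublattice of rank two on which the form
$e\cdot Be'$ does not vanish identically. Let $h\in\cl$ be homogeneous, with all its
exponents in one coset of $\Lambda$. Let $d\in\Lambda$ be a direction and $q$ a
polynomial with $q(0)=1$. We call $h$ {\em regular along $(d,q)$} if, for each
$j>0$, its part of $d$-level $-j$ is divisible by $q(y^d)^j$.

\begin{proposition}\label{ranktwo}
Let $\tau\in G$ be binomial. Suppose that its non trivial incoming functions
$q_1,\ldots,q_s$ occur at directions $d_1,\ldots,d_s$ in $\Lambda$. If $h\neq0$ is
regular along each $(d_j,q_j)$, then $h$ is convex for $\tau$.
\end{proposition}

\begin{proof}
Fix a generic $\lambda\in\R^r$ with positive coordinates. We order the rays of
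$\Lambda\otimes\R$ on which $\lambda$ is positive by putting $e\prec e'$ if
$e'\cdot Be<0$. We may assume that $d_1\prec\cdots\prec d_s$. Let $D_j=\deg q_j$. For
$g\in\Z^r$, put
\[
b_j=\Big[-d_j\cdot\Big(g+\sum_{i<j}b_iD_iBd_i\Big)\Big]_+ ,\qquad
Z_g=x^g\prod_{j=1}^s q_j(y^{d_j})^{b_j}.
\]
The terms of $Z_g$ have $d_j$-level at least $-b_j$. So $Z_g$ is regular along each
$(d_j,q_j)$. By T4) and Lemma~\ref{thetaconvex}, it suffices to prove the following
two claims.

\smallskip
{\em The element $h$ is a finite linear combination of the $t^eZ_g$.} Let $ct^ex^g$ be
the term of $h$ of smallest $\lambda$-weight. Two paths on the boundary of the Newton
polygon of $h$ join this term to the term of largest $\lambda$-weight. Take the one
whose edges are increasing for $\prec$. Let $p_jd_j$, $p_j\geq0$, be its edge in the
direction $d_j$. The $d_j$-level is minimal on this edge, and each earlier edge
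lowers it. So the minimum is at most $d_j\cdot(g+\sum_{i<j}p_iBd_i)$. By regularity
and induction on $j$, we get $p_j\geq b_jD_j$.

Hence the largest $\lambda$-weight in $t^eZ_g$ does not exceed the one in $h$. We
replace $h$ by $h-ct^eZ_g$, which is again regular, and repeat. The smallest
$\lambda$-weight increases at each step. The exponents have bounded $\lambda$-weight
and stay in finitely many translates of $\N^r$. So the process stops.

\smallskip
{\em The expansions of $Z_g$ have non negative coefficients.} List the binomial
factors of all the $q_j(y^{d_j})$, with multiplicities, as $1+y^{k_\alpha d_\alpha}$.
Put $b_\alpha=b_j$ if $d_\alpha=d_j$. The matrix with the entries
$b'_{\alpha\beta}=k_\beta\,d_\alpha\cdot Bd_\beta$ is antisymmetrizable and acyclic.
Consider its cluster algebra with principal coefficients. Write $X_\alpha$ and
$Y_\alpha$ for the analogues of the $x_i$ and $y_i$, and $\tau'$ for its cluster element.
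Put $\gamma_\alpha=d_\alpha\cdot g$ and define
\[
\pi:X^\gamma\C[[Y]]\to x^g\C[[y]],\qquad
X^\gamma Y^E\mapsto x^gy^{e(E)},\quad e(E)=\sum_\alpha E_\alpha k_\alpha d_\alpha.
\]
The exponent of $X_\alpha$ in a monomial, written in the $X_\beta$ and the principal
coefficients, equals the $d_\alpha$-level of its image. So $\pi$ intertwines the
derivation $Y^E\sum_\alpha E_\alpha k_\alpha X_\alpha\,\partial/\partial X_\alpha$ with
$\{y^{e(E)},?\}$. These derivations span the Lie algebra in which the scattering
diagram of $(b'_{\alpha\beta})$ takes its values.

We have $\tau=\tau_s\cdots\tau_1$, where $\tau_j$ multiplies a monomial of $d_j$-level
$l$ by $q_j(y^{d_j})^{-l}$. Indeed, for each direction $d\in\Lambda$, this product is
already factorized at $Bd$, so that it has the required incoming functions. By
acyclicity, $\tau'$ is the product of its initial wall crossings in the same order.
Hence $\pi$ intertwines $\tau'$ with $\tau$. By uniqueness of factorizations, it takes
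expansions at $\xi'=(k_\alpha\,\xi\cdot d_\alpha)_\alpha$ to expansions at $\xi$.

Now $Z_g$ is the image under $\pi$ of
\[
X^\gamma\prod_\alpha(1+Y_\alpha)^{b_\alpha}
=\prod_\alpha (X'_\alpha)^{b_\alpha}X_\alpha^{a_\alpha},\qquad
a_\alpha=\gamma_\alpha+b_\alpha-\sum_\beta b_\beta[-b'_{\alpha\beta}]_+ ,
\]
where $X'_\alpha$ is obtained by mutating the initial seed at $\alpha$. We have
$a_\alpha\geq0$ by the definition of the $b_j$. So this is a product of cluster
variables, which are theta functions \cite[Theorem~0.3]{GHKK}. Up to any given order,
its expansion at $\xi'$ is its expansion at a generic point close to $\xi'+\eps\one$,
for small $\eps>0$. Thus it has non negative coefficients.
\end{proof}

\section{2-Calabi-Yau realizations}

Let $\cc$ be a $\C$-linear $\Hom$-finite $2$-Calabi-Yau triangulated category with
split idempotents. Let $T$ be a basic cluster-tilting object and $A=\End_\cc(T)$. Let
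$B$ be the antisymmetric matrix of the quiver of $A$, which may have loops and
$2$-cycles. For finite-dimensional $A$-modules, we write $[L,M]$ and ${}^1[L,M]$ for
the dimensions of $\Hom_A(L,M)$ and $\Ext^1_A(L,M)$. The only property of $A$ that we
need is Palu's identity \cite{Palu}, \confer sections~2.5 and~6.2 of \cite{FK}:
\begin{equation}\label{palu}
[L,M]-{}^1[L,M]-[M,L]+{}^1[M,L]=\dimv L\cdot B\,\dimv M.
\end{equation}
Let $I=\Hom_\C(A,\C)$ be the injective cogenerator and put
\[
f=x^{-\one}\sum_e\chi(Gr_e(I))\,y^e.
\]
This is the character $X'_{\Sigma T}$ of \cite{FK}, with principal coefficients.

\subsection{The Hall algebra}
For $\xi\in\R^r$, write $\xi(L)=\xi\cdot\dimv L$. Let $\ct_\xi$ be formed by the modules
whose non zero quotients have $\xi>0$, and $\cf_\xi$ by those whose non zero submodules
have $\xi<0$. Let $\cw_\xi$ be the abelian category of {\em semistable} modules, that is,
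the $L$ with $\xi(L)=0$ whose submodules have $\xi\leq0$. Each module $M$ has a unique
filtration $U\subset\overline{U}\subset M$ whose subquotients lie in $\ct_\xi$, $\cw_\xi$
and $\cf_\xi$, in this order. Here $U$ and $\overline{U}$ are the smallest and the largest
submodule which maximize $\xi$. There are no non zero morphisms from one of the three
subcategories to a later one.

We recall the results of Joyce \cite{Joyce} in the form given in sections~5, 10 and~11 of
\cite{Bridgeland}. Let $H$ be the completed motivic Hall algebra of $\md A$, where the left
factor of a product corresponds to the submodule. Let $\LL$ be the class of the affine
line. The classes of varieties over the stack of modules span the subalgebra of {\em
regular} elements. Modulo $\LL-1$, it is a commutative Poisson algebra with the bracket
$(ab-ba)/(\LL-1)$. The Euler characteristic defines a Poisson homomorphism from this
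algebra to $\C[[y]]$; the hypothesis needed here is (\ref{palu}). We adjoin elements $x^g$
such that $ax^g=\LL^{g\cdot e}x^ga$ for $a$ of dimension vector $e$.

Let $\cs$ be one of $\md A$, $\ct_\xi$, $\cw_\xi$, $\cf_\xi$, and let $1_\cs$ be the class
of the stack of its objects. By Joyce's theorem on the absence of poles,
$(\LL-1)\log1_\cs$ is regular. So $a\mapsto1_\cs^{-1}a1_\cs$ induces an element of $G$
supported on the dimension vectors of the objects of $\cs$. Let $\rho$ be the element
obtained from $\md A$. Since $1_{\md A}=1_{\ct_\xi}1_{\cw_\xi}1_{\cf_\xi}$, the other three
are $\rho^+_\xi$, $\rho^0_\xi$ and $\rho^-_\xi$. We write $w^A_\xi$ for the wall functions
of $\rho$. No positivity will be required of them.

\begin{lemma}\label{hall}
Let $U\subset I$ be a submodule, $u=\dimv U$ and $m=-\one+Bu$.
\begin{itemize}
\item[a)] If $[L,I/U]=0$, then $m\cdot\dimv L\geq-[U,L]$.
\item[b)] Suppose that $U$ is the smallest submodule which maximizes $\xi$. Then each
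exponent $e$ of $\rho^+_\xi(x^{-\one})$ satisfies $m\cdot e\geq m\cdot u$.
\item[c)] If moreover $\xi$ is $d$-generic and $d\cdot m=-k<0$, then
$\ini_\xi f=x^{-\one}y^u\,w^A_\xi(y^d)^k$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Since $I$ is injective, we have $[L,U]-{}^1[L,U]=[L,I]-[L,I/U]=\dim L$. Now apply
(\ref{palu}) to $L$ and $U$.

b) Put $\ct=\ct_\xi$. The element $x^{-\one}1_\ct x^{\one}$ is the class of the stack of
pairs $(L,\phi)$ with $L\in\ct$ and $\phi:L\to I$. Let $P$ be the class of the pairs for
which $\ker\phi$ has no non zero submodule in $\ct$. Dividing $L$ by the largest submodule
of $\ker\phi$ in $\ct$, we get $x^{-\one}1_\ct x^{\one}=1_\ct P$, that is,
\begin{equation}\label{pairs}
1_\ct^{-1}x^{-\one}1_\ct=Px^{-\one}.
\end{equation}
So each exponent of $\rho^+_\xi(x^{-\one})$ equals $\dimv L$ for a pair in $P$. Since
$U\in\ct$, composition with $\phi$ embeds $\Hom_A(U,L)$ into $\Hom_A(U,I)$. Thus we have
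$[U,L]\leq|u|=-m\cdot u$. Moreover $[L,I/U]=0$, and we conclude by a).

c) For $\ct=\md A$, equation (\ref{pairs}) gives $\rho(x^{-\one})=f$. Since $U$ is the
only submodule with dimension vector $u$, we have $\ini_\xi f=x^{-\one}y^up(y^d)$ for a
polynomial $p$ with $p(0)=1$. The part of maximal $\xi$-weight in
$\rho^+_\xi(x^{-\one})=(\rho^-_\xi\rho^0_\xi)^{-1}f$ is
$x^{-\one}y^up(y^d)w^A_\xi(y^d)^{-k}$. By b), it has no exponent $u+jd$ with $j>0$. Hence
$p=(w^A_\xi)^k$.
\end{proof}

\subsection{Faces of the character}
The following lemma propagates divisibility from an edge of the Newton polytope of $f$ to
an adjacent two-dimensional face.

\begin{lemma}\label{faces}
Let $\eta\in\R^r$. Suppose that $\Lambda=\eta^\perp\cap\Z^r$ is as in section~\ref{s:two},
and put $h=\ini_\eta f$. Let $d\in\Lambda$ be a direction for which the smallest $d$-level
in $h$ is $-k<0$. Let $q$ be a polynomial with $q(0)=1$. If $q(y^d)^k$ divides the part of
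$h$ of $d$-level $-k$, then $h$ is regular along $(d,q)$.
\end{lemma}

\begin{proof}
Levels will be $d$-levels. Let $\rho^0_\eta=\tau^-\tau^0\tau^+$ be the factorization at
$Bd$. Put $\xi=\eta+\eps Bd$. For all but countably many $\eps$, this point is $d$-generic.
As $\eps>0$ tends to $0$, the three factors of $\rho$ at $\xi$ stabilize, order by order, to
\[
\rho^-_\eta\tau^-,\qquad\tau^0,\qquad\tau^+\rho^+_\eta.
\]
For small $\eps$, the submodules $U\subset\overline{U}$ of $I$ associated with $\xi$ do not
depend on $\eps$, and $\ini_\xi f$ is the part of $h$ of level $-k$. By
Lemma~\ref{hall}~c), the wall function $w$ of $\tau^0$ is such that $w^k$ is a polynomial
divisible by $q^k$.

Put $Y=(\tau^-\tau^0)^{-1}h$. This is the part of maximal $\eta$-weight in
$\tau^+\rho^+_\eta(x^{-\one})$. So its exponents satisfy the inequality of
Lemma~\ref{hall}~b). Those of a given level lie in $\N^r$ and in one coset of $\Z d$, and we
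have $m\cdot d<0$. Therefore $Y$ has finitely many terms of each level.

We claim that the same holds for $\tau^0Y=(\tau^-)^{-1}h$. By the Harder-Narasimhan
filtration in $\cw_\eta$, the element $\tau^-$ is supported on sums of dimension vectors of
objects $L\neq0$ of $\cw_\eta$ which are semistable in this category for $Bd+s\one$, for
some $s>0$. Suppose that such objects exist for arbitrarily small $s$. Fix a small such $s$
and then a sufficiently small $\eps>0$. Then $L$ is semistable for $\eta+\eps(Bd+s\one)$, and
$\overline{U}$ is the only submodule of $I$ which maximizes this weight. Hence
$[\overline{U},L]=0=[L,I/\overline{U}]$, and Lemma~\ref{hall}~a) gives
\[
(-\one+B\,\dimv\overline{U})\cdot\dimv L\geq0.
\]
But $\dimv L$ lies in $\Lambda$ and is orthogonal to $Bd+s\one$. So its ray tends to that of
$d$ as $s$ tends to $0$, whereas $(-\one+B\,\dimv\overline{U})\cdot d=-k$. This contradiction
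shows that the possible $s$ are bounded below by some $s_0>0$. Consequently, each $e$ in the
support of $\tau^-$ satisfies $d\cdot Be\geq s_0|e|$. So the corresponding $y^e$ have
positive levels, and there are finitely many of each level. The claim follows.

Let $j>0$. The part of $\tau^0Y$ of level $-j$ is now a Laurent polynomial, and it is the
product of $w(y^d)^j$ and a Laurent polynomial. Its $k$-th power is therefore divisible by
$q(y^d)^{jk}$. So it is itself divisible by $q(y^d)^j$. Finally, each level of
$h=\tau^-(\tau^0Y)$ is obtained from $\tau^0Y$ by finitely many brackets with monomials $y^e$
of positive level. Such a bracket raises the level by at least $1$ and removes at most one
factor $q(y^d)$. Hence $h$ is regular along $(d,q)$.
\end{proof}

\subsection{Comparison with the cluster scattering diagram}
If $\xi$ is $e_i$-generic, $\cw_\xi$ consists of the modules supported at the vertex $i$. Let
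$J_i$ be the largest such submodule of the $i$-th indecomposable injective. The argument
which gave (\ref{pairs}), applied to $\cw_\xi$ and $x_i^{-1}$, shows that
$w^A_\xi=\sum_j\chi(Gr_{je_i}(J_i))z^j$. This is a non constant polynomial with constant term
$1$. Let $-c_i$ be one of its roots. If there is no loop at $i$, we have $c_i=1$. Let
$\tilde{f}$ be obtained from $f$ by replacing each $y_i$ with $c_iy_i$. Clearly,
Lemma~\ref{faces} also holds for $\tilde{f}$.

\begin{proposition}\label{catconvex}
The element $\tilde{f}$ is convex for the cluster element $\sigma$ of $B$.
\end{proposition}

\begin{proof}
For a $d$-generic $\xi$, write the wall function of $\sigma$ as $\prod_l(1+z^l)^{a_l}$ with
$a_l\in\N$. Let $w_{\xi,N}$ be the product of the factors with $l|d|\leq N$. It suffices to
prove the following for each $N$.
\begin{itemize}
\item[$(*_N)$] If $\xi$ is $d$-generic and $\ini_\xi\tilde{f}$ has $d$-level $-k<0$, then
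$w_{\xi,N}(y^d)^k$ divides $\ini_\xi\tilde{f}$.
\end{itemize}
This is clear for $N=0$. Assume $(*_{N-1})$, fix $d$ and a $d$-generic $\xi$, and consider the
points $\xi_s=\xi+sBd$ for $s\geq0$. An integer vector orthogonal to both $\xi_s$ and $Bd$ is a
multiple of $d$. So each $\xi_s$ is either $d$-generic or such that $\xi_s^\perp\cap\Z^r$ is a
lattice as in section~\ref{s:two}, and the second case occurs only countably often. Finitely
many of these exceptional points divide the half-line into intervals on whose $d$-generic
points $w_{\xi_s,N}$ and $\ini_{\xi_s}\tilde{f}$ are constant.

For large $s$, the polynomial $w_{\xi_s,N}$ is the incoming function at $d$. It is $1$ unless
$d=e_i$ for some $i$. In that case it is $1+z$, and the divisibility follows from
Lemma~\ref{hall}~c) and the choice of $c_i$. So $(*_N)$ holds on the last interval. It remains
to show that if it holds just above an exceptional point $\eta$, then it holds just below.

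Put $\Lambda=\eta^\perp\cap\Z^r$ and $h=\ini_\eta\tilde{f}$. For a direction $d'\in\Lambda$ and a
small general $\eps>0$, put $\eta'=\eta+\eps Bd'$. Up to order $N$, the incoming function of
$\sigma^0_\eta$ at $d'$ is $w_{\eta'}$. Moreover, $\ini_{\eta'}\tilde{f}$ is the part of $h$ of
smallest $d'$-level. Define
\[
q_{d'}=\begin{cases}w_{\eta',N}&\mbox{if }d'=d,\\ w_{\eta',N-1}&\mbox{otherwise.}\end{cases}
\]
Then $h$ is regular along each $(d',q_{d'})$. This is trivial if $h$ has no negative $d'$-level.
Otherwise, it follows from our two assumptions and Lemma~\ref{faces}. By
Proposition~\ref{ranktwo}, $h$ is convex for the binomial element $\tau$ with the incoming
functions $q_{d'}$.

Up to order $N$, the elements $\tau$ and $\sigma^0_\eta$ only differ by terms of order exactly
$N$ in directions other than $d$, and these are central in the truncated group. So at a
$d$-generic point $\zeta=\eta-\eps Bd$ close to $\eta$, the wall function of $\tau$ agrees with
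$w_\zeta$ up to order $N$. Suppose that $\ini_\zeta\tilde{f}=\ini_\zeta h$ has $d$-level $-k<0$. By
convexity, the wall function of $\tau$ at $\zeta$ is a polynomial whose $k$-th power divides
$\ini_\zeta h$. By T1), it is a finite product of binomials, which include the factors of
$w_{\zeta,N}$. Thus $(*_N)$ holds at $\zeta$.
\end{proof}

\subsection{Cluster algebras with coefficients}
Let $\tilde{B}$ be an integer $n\times r$-matrix with principal part $B$. Put
$\hat{y}_j=\prod_{i=1}^nx_i^{b_{ij}}$. For $\tilde{g}\in\Z^n$, let $g$ be formed by its first $r$
coordinates. The corresponding theta function is
\[
\vartheta_{\tilde{g}}=x^{\tilde{g}}F_g(\hat{y}_1,\ldots,\hat{y}_r).
\]

\begin{theorem}\label{main}
Suppose that $\tilde{B}$ has rank $r$. Suppose that $B$ is the matrix of the quiver of a
cluster-tilting object in a $\C$-linear $\Hom$-finite $2$-Calabi-Yau triangulated category with
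split idempotents. Then the following hold.
\begin{itemize}
\item[a)] The $\vartheta_{\tilde{g}}$, $\tilde{g}\in\Z^n$, are Laurent polynomials and form a
$\Z$-basis of $\up(\tilde{B})$.
\item[b)] This basis contains the cluster monomials. Its structure constants and its Laurent
expansions in all clusters are non negative.
\item[c)] Each vector of $\Z^r$ is the $\mathbf{g}$-vector of a basis element, which is unique up
to a Laurent monomial in $x_{r+1},\ldots,x_n$.
\item[d)] The ring $\up(\tilde{B})$ is finitely generated.
\end{itemize}
In particular, over $\C$, these statements hold under the hypotheses of Theorem~5.5 of \cite{FK}
and under those of Theorem~6.3 of \cite{FK}.
\end{theorem}

\begin{proof}
By Proposition~\ref{catconvex}, the conditions of Theorem~\ref{criterion} hold for $B$. Since
$\tilde{B}$ has rank $r$, the ring $\up(\tilde{B})$ is the intersection of the Laurent polynomial
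rings of the initial seed and its $r$ neighbours \cite[Corollary~1.9]{BFZ}. It is graded by
$\Z^n/\tilde{B}\Z^r$. A Laurent polynomial whose degree is the class of $\tilde{g}$ is uniquely of
the form $x^{\tilde{g}}F(\hat{y})$. It lies in $\up(\tilde{B})$ iff, for all $i\leq r$ and $j>0$, the
sum of the terms of $F$ whose exponent $e$ satisfies $(g+Be)_i=-j$ is divisible by
$(1+\hat{y}_i)^j$.

This condition only involves $B$, $g$ and $F$. So it holds iff $x^gF(y)$ lies in $\up_\bullet(B)$. By
Theorem~\ref{criterion}, the $F$ with this property have the $\Z$-basis $y^eF_{g+Be}$, $e\in\Z^r$. It
corresponds to the $\vartheta_{\tilde{g}+\tilde{B}e}$. This proves a) and c). Part b) now follows from
T4) and \cite[Theorem~0.3]{GHKK}. For d), the relations in Step~2 of the proof of
Theorem~\ref{criterion} remain valid with each $t^e$ replaced by a suitable monomial in
$x_{r+1},\ldots,x_n$, and the same induction applies.

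For the last assertion, take the stable category of the Frobenius realization in the first case.
In the second, take the subquotient $\mathcal{U}/\mathcal{P}$ of \cite[section~6.2]{FK}.
\end{proof}

\begin{example}\label{ex}
Let $Q'$ be the Markov quiver, with double arrows $1\to2\to3\to1$. It has a Jacobi-finite potential,
\confer \cite[Example~4.3]{Plamondon}. Let $Q''$ be any quiver without loops or $2$-cycles which has
such a potential, for instance an acyclic quiver or a second copy of $Q'$. Let $Q$ be obtained from
their disjoint union by adding any number of arrows from $Q'$ to $Q''$. The sum of the two potentials
is Jacobi-finite, so that Theorem~\ref{main} applies to its generalized cluster category
\cite[section~3]{Amiot}. Hence the full Fock-Goncharov conjecture holds for $Q$ with any coefficients
of maximal rank.

These quivers are in general not mutation-finite. Moreover, by the restriction theorem of
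\cite{Muller}, the $\mathbf{g}$-vectors of their cluster variables lie in the half-space
$g_1+g_2+g_3\geq0$, since this holds for $Q'$. So $Q$ has no reddening sequence. For
$d=e_1+e_2+e_3$, we have $d\cdot Be\geq0$ for all $e\in\N^r$. Thus the valuation given by the $d$-level
is non negative on all cluster monomials, and there are not enough global monomials in the sense of
\cite{GHKK}.
\end{example}

\begin{thebibliography}{99}

\bibitem{Amiot} C.~Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with
potential}, Ann. Inst. Fourier \textbf{59} (2009).

\bibitem{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras III. Upper bounds and
double Bruhat cells}, Duke Math. J. \textbf{126} (2005).

\bibitem{Bridgeland} T.~Bridgeland, \emph{Scattering diagrams, Hall algebras and stability conditions},
Algebr. Geom. \textbf{4} (2017).

\bibitem{CKLP} G.~Cerulli Irelli, B.~Keller, D.~Labardini-Fragoso and P.-G.~Plamondon, \emph{Linear
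independence of cluster monomials for skew-symmetric cluster algebras}, Compos. Math. \textbf{149} (2013).

\bibitem{CMQ} Q.~Chen, T.~Mandel and F.~Qin, \emph{Stability scattering diagrams and quiver coverings},
arXiv:2306.04104.

\bibitem{CMMM} M.-W.~Cheung, T.~Magee, T.~Mandel and G.~Muller, \emph{Valuative independence and cluster
theta reciprocity}, arXiv:2505.09585.

\bibitem{Dense} \emph{Cluster algebras and Jacobian algebras with dense $g$-fans}, preprint,
arXiv:2612.24232.

\bibitem{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their
representations II: Applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{Fei} J.~Fei, \emph{Ramified quivers with potentials, monodromy characters, and cluster bases I},
arXiv:2610.09868.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math.
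\textbf{143} (2007).

\bibitem{FK} C.~Fu and B.~Keller, \emph{On cluster algebras with coefficients and 2-Calabi-Yau
categories}, Trans. Amer. Math. Soc. \textbf{362} (2010), arXiv:0710.3152.

\bibitem{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster
algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem{Joyce} D.~Joyce, \emph{Configurations in abelian categories II, III}, Adv. Math. \textbf{210}
(2007) and \textbf{215} (2007).

\bibitem{KeelYu} S.~Keel and T.~Y.~Yu, \emph{The Frobenius structure theorem for affine log Calabi-Yau
varieties containing a torus}, Ann. of Math. \textbf{198} (2023).

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Wall-crossing structures in Donaldson-Thomas
invariants, integrable systems and mirror symmetry}, in: Homological mirror symmetry and tropical
geometry, Springer, 2014.

\bibitem{MQ} T.~Mandel and F.~Qin, \emph{Bracelets bases are theta bases}, arXiv:2301.11101.

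\bibitem{Mou} L.~Mou, \emph{Scattering diagrams of quivers with potentials and mutations},
arXiv:1910.13714.

\bibitem{Muller} G.~Muller, \emph{The existence of a maximal green sequence is not invariant under quiver
mutation}, Electron. J. Combin. \textbf{23} (2016).

\bibitem{Nagao} K.~Nagao, \emph{Donaldson-Thomas theory and cluster algebras}, Duke Math. J.
\textbf{162} (2013).

\bibitem{Palu} Y.~Palu, \emph{Cluster characters for 2-Calabi-Yau triangulated categories}, Ann. Inst.
Fourier \textbf{58} (2008).

\bibitem{Plamondon} P.-G.~Plamondon, \emph{Generic bases for cluster algebras from the cluster category},
Int. Math. Res. Not. (2013).

\bibitem{Qin} F.~Qin, \emph{Bases for upper cluster algebras and tropical points}, J. Eur. Math. Soc.
\textbf{26} (2024).

\bibitem{Zhou} Y.~Zhou, \emph{Cluster structures and subfans in scattering diagrams}, SIGMA \textbf{16}
(2020).

\end{thebibliography}

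\end{document}
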